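# Short empty cycles in good drawings of $K_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudolinear and convex drawings of $K_n$ have quadratically many empty triangles, while a general good drawing may have only $2n-4$. We show that the quadratic bound holds for all good drawings once empty 4-cycles are counted as well. Every good drawing of $K_n$, $n\ge5$, has at least $n(n+1)/4$ empty cycles of length at most four, and this order of magnitude is best possible. Every vertex is on at least $(n+1)/2$ of them, which is best possible up to an additive constant. There are quadratically many empty 4-cycles unless almost every edge has empty triangles on exactly one of its sides.

AMS Subject Classification: Primary 05C10; Secondary 52C10, 68R10

## 1 Introduction

Bárány and Füredi [3] proved that a rectilinear drawing of $K_n$ has at least $n^2-O(n\log n)$ empty triangles. Arroyo, McQuillan, Richter and Salazar [2] extended this to pseudolinear drawings and obtained a quadratic bound for convex drawings. No such bound holds in general: Harborth [6] found drawings with only $2n-4$ empty triangles. It is conjectured that $2n-4$ is the minimum; Aichholzer et al. [1] proved the lower bound $n$.

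Drawings here are in the sphere and are *good*: adjacent edges do not cross, any two edges cross at most once, and no three edges have a common crossing. A subdrawing is *plane* if it has no crossing.

**Definition 1.1.** Let $D$ be a drawing of $K_n$. A *side* of a plane cycle is either of the two open discs that it bounds. A side is *empty* if it contains no vertex, and a cycle is *empty* if it is plane and has an empty side. The numbers of empty cycles of lengths 3, 4 and 5 are $t(D)$, $q(D)$ and $p(D)$. The numbers of these through a vertex $v$ are $t(v)$, $q(v)$ and $p(v)$.

Our main result is a form of the Bárány–Füredi theorem that needs no hypothesis on the drawing.

**Theorem 1.2.** *For $n\ge 5$, every drawing $D$ of $K_n$ satisfies*
$$t(D)+q(D)\ge \frac{n(n+1)}4 .$$
*There are drawings of $K_n$ with $t(D)+q(D)\le \frac58n^2+O(n)$.*

At a single vertex, we determine the leading coefficient.

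**Theorem 1.3.** *For $n\ge5$, every vertex $v$ of a drawing of $K_n$ satisfies $t(v)+q(v)\ge (n+1)/2$. For every odd $n\ge 9$, some drawing of $K_n$ has a vertex $u$ with $t(u)\le (n-1)/2+8$ and $q(u)\le 8$.*

The closest earlier work is that of Bergold, Orthaber, Scheucher and Schröder [4]. They proved $q(D)\ge\lceil n/4\rceil$ and constructed drawings with $q(D)=n^2/8+O(n)$. The next theorem doubles their lower bound and restricts the drawings for which $q(D)$ could be subquadratic.

**Theorem 1.4.** *Let $D$ be a drawing of $K_n$, $n\ge5$. Let $e_0$ be the number of edges in no empty triangle, and let $e_2$ be the number of edges that have an empty triangle on each of their two sides. Then:*

1. *$q(D)\ge (n+e_0)/2$;*
2. *$q(D)\ge e_2/2$; and*
3. *$16\,q(D)+10\,p(D)\ge n(n+3)$.*

In particular, every drawing with $o(n^2)$ empty triangles has at least $n^2/4-o(n^2)$ empty 4-cycles.

These results fall short of the two main questions in this area. We prove neither the $2n-4$ conjecture nor that $q(D)$ alone is always quadratic. The example in Theorem 1.3 shows that the second statement cannot come from a lower bound on $q(v)$ that is valid at every vertex.

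Extending the star at a vertex to a maximal plane subdrawing in order to find an empty 4-cycle is the method of [4]. We count all the faces of this subdrawing, and then control how often a triangle is counted. The face count is in Section 2, the lower bound of Theorem 1.2 is in Section 3, and Theorem 1.4 is proved in Section 4. The examples are in Section 5.

## 2 The faces around a vertex

We use two results of García, Pilz and Tejel [5]. A *diagonal* of a cycle is an edge joining two of its non-consecutive vertices.

**Lemma 2.1** ([5]). *Every maximal plane subdrawing of a drawing of $K_n$, $n\ge3$, is spanning and 2-connected.*

**Lemma 2.2** ([5]). *Let $C$ be a plane cycle in a drawing of $K_n$, with sides $F$ and $F'$. If no diagonal of $C$ is contained in $F$ (apart from its ends), then every diagonal of $C$ is contained in $F'$ (apart from its ends).*

In Sections 2–4, $D$ is a drawing of $K_n$ with $n\ge5$. Thus a cycle of length at most four has at most one empty side.

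Fix a vertex $v$. The edges incident with $v$ do not cross each other, so they are contained in a maximal plane subdrawing $H$. By Lemma 2.1, every face of $H$ is an empty side of a cycle. We write $|F|$ for the length of the cycle bounding the face $F$. Since $H$ is not itself a cycle, distinct faces have distinct boundaries.

A face incident with $v$ is a *$v$-face*, and the other faces are *remote*. A cycle passes through $v$ at most once, so there are exactly $n-1$ $v$-faces. We use the following notation.

- $a$, $b$ and $c$ are the numbers of $v$-faces of length 3, of length 4, and of length at least 5, respectively.
- $e$ is the number of edges incident with $v$ for which both incident faces have length 3.
- $I$ is the sum of $|F|-2$ over all remote faces $F$.

**Lemma 2.3.** *With this notation:*

**(2.3.1)** $\displaystyle\sum_{v\text{-faces }F}(4-|F|)=I+2$;

**(2.3.2)** $2a+b\ge n+1+I$; *and*

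**(2.3.3)** $t(v)\ge a$ *and* $q(v)\ge b+e$.

**Proof.** By Euler's formula, the sum of $|F|-2$ over all faces of $H$ is $2n-4$. The sum over the $n-1$ $v$-faces is therefore $2n-4-I$. Subtracting this from $2(n-1)$ gives (2.3.1).

The left side of (2.3.1) is at most $a-c$, so $a-c\ge I+2$. Adding $a+b+c=n-1$ gives (2.3.2).

The $v$-faces of lengths 3 and 4 give $a$ empty triangles and $b$ empty 4-cycles through $v$. Suppose $vy$ is incident with the two triangular faces $vxy$ and $vyz$. Then $x\ne z$, because $v$ has degree at least 4. The two faces and the interior of $vy$ make up an empty side of the plane cycle $(v,x,y,z,v)$. The $b+e$ empty discs obtained in these two ways are distinct, and so their boundaries are distinct. ∎

The lower bound in Theorem 1.3 follows at once:
$$t(v)+q(v)\ge a+b\ge \frac{2a+b}2\ge\frac{n+1}2 .$$

## 3 Proof of the lower bound in Theorem 1.2

Let $T$ be an empty triangle and let $x$ be one of its vertices. We say that $T$ is *pointed at $x$* if no edge leaves $x$ into the empty side of $T$. The boundary of a triangular $v$-face is pointed at $v$, since $H$ contains every edge incident with $v$.

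A triangle that is pointed at all three of its vertices is *fully pointed*. Only these triangles can be counted three times when (2.3.2) is summed over $v$. We show that each of them comes with some slack.

**Lemma 3.1.** *Suppose a fully pointed triangle $vxy$ bounds a $v$-face. Then the other face of $H$ incident with $xy$ is remote.*

**Proof.** Suppose instead that this other face $F$ is a $v$-face. Its boundary $C$ is not the triangle $vxy$, so $C-v$ is a path that contains $xy$ and has at least three vertices. After exchanging the names of $x$ and $y$ if necessary, $y$ has a neighbour $z\ne x$ in this path. The vertices $v,x,y,z$ occur in this cyclic order in $C$, so $vy$ and $xz$ are diagonals of $C$ with interlaced ends.

By the maximality of $H$, no diagonal of $C$ is contained in $F$. Lemma 2.2 puts both $vy$ and $xz$ in the other side of $C$, and therefore they cross.

The edge $xz$ is adjacent to $vx$ and to $xy$, so it crosses the triangle $vxy$ exactly once. Its end $z$ is not in the empty side of this triangle. Hence it leaves $x$ into the empty side, and $vxy$ is not pointed at $x$, a contradiction. ∎

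Let $a^*$ be the number of $v$-faces bounded by fully pointed triangles.

**Lemma 3.2.** $I+e\ge a^*$.

**Proof.** For a remote face $F$, call a boundary edge of $F$ *marked* if its other face is one of the $a^*$ faces just defined. Let $j_F$ be the number of marked edges of $F$. By Lemma 3.1, $\sum_F j_F=a^*$.

Let $e_F$ be the number of vertices of $F$ at which both boundary edges are marked. In a traversal of the boundary, at most $|F|-j_F$ marked edges are followed by an unmarked edge. Thus
$$e_F\ge 2j_F-|F| .$$

Suppose $y$ is counted by $e_F$, with marked edges $xy$ and $yz$. Then the faces of $H$ incident with $y$ are exactly $F$, $vxy$ and $vyz$. So $vy$ is counted by $e$, and $y$ is incident with no other remote face. Consequently, $\sum_F e_F\le e$.

If $j_F\le1$, then $|F|-2+e_F\ge 1\ge j_F$. If $j_F\ge2$, then $|F|-2+e_F\ge 2j_F-2\ge j_F$. Summing over the remote faces proves the lemma. ∎

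**Proof of the lower bound in Theorem 1.2.** We distribute weight to the vertices as follows.

- Each empty 4-cycle gives $1/4$ to each of its vertices.
- Each fully pointed triangle gives $1/3$ to each of its vertices.
- Each other empty triangle gives $1/2$ to each vertex at which it is pointed.

No cycle gives out more than 1, so the total weight is at most $t(D)+q(D)$.

By Lemmas 2.3 and 3.2, the vertex $v$ receives at least
$$\frac{a-a^*}2+\frac{a^*}3+\frac{b+e}4=\frac{2a+b+e}4-\frac{a^*}6\ \ge\ \frac{n+1}4+\frac{I+e}4-\frac{a^*}6\ \ge\ \frac{n+1}4 .$$
This holds for each of the $n$ vertices. ∎

## 4 Empty 4-cycles

In this section we prove Theorem 1.4. The first lemma shows that each edge at $v$ that is in no empty triangle forces one more empty 4-cycle through $v$.

**Lemma 4.1.** *If $r$ of the edges incident with $v$ are in no empty triangle, then $q(v)\ge r+2$.*

**Proof.** Exactly $2a-e$ of the edges at $v$ are incident with a triangular face of $H$. Therefore, by Lemma 2.3,
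$$r\le n-1-2a+e\le b+e-2\le q(v)-2. \qquad ∎$$

Empty triangles in a good drawing can overlap, so the next statement requires an argument.

**Lemma 4.2.** *Let $xyz$ and $xyw$ be empty triangles whose empty sides lie on opposite sides of $xy$. Then $(x,z,y,w,x)$ is an empty 4-cycle.*

**Proof.** The only edges of the two triangles that could cross are $xz$ with $yw$, and $xw$ with $yz$. Suppose, without loss of generality, that $xz$ crosses $yw$ at the point $s$. Let $\gamma$ be the simple closed curve consisting of $xy$, the part of $yw$ from $y$ to $s$, and the part of $xz$ from $s$ to $x$.

The edge $xz$ crosses the triangle $xyw$ only at $s$, and $z$ is not in the empty side of $xyw$. Thus the part of $xz$ between $x$ and $s$ lies in that empty side. It follows that $\gamma$ bounds a disc contained in the empty side of $xyw$. In the same way, $\gamma$ bounds a disc contained in the empty side of $xyz$.

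Neither disc contains $z$, and $z$ is not on $\gamma$, so the two discs are equal. This disc is incident with $xy$. Hence the two empty sides lie on the same side of $xy$, a contradiction.

The union of the two triangles is therefore plane, and their empty sides are two of its three faces. Together with the interior of $xy$, they form an empty side of $(x,z,y,w,x)$. ∎

**Lemma 4.3.** $4q(v)+2p(v)\ge n+3$.

**Proof.** Write $c=d+g$, where $d$ counts the $v$-faces of length 5 and $g$ counts the longer ones. By (2.3.1), $a\ge d+2g+2$. In the cyclic order around $v$, at most $b+d+g$ triangular faces are followed by a non-triangular face, so $a\le e+b+d+g$. Together these give $g\le b+e-2$. Hence
$$n-1=a+b+d+g\le e+2(b+d+g)\le 4(b+e)+2d-4 .$$
The lemma follows from $b+e\le q(v)$ and $d\le p(v)$. ∎

**Proof of Theorem 1.4.** Summing Lemma 4.1 over all vertices gives $4q(D)\ge 2e_0+2n$, which is the first assertion.

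By Lemma 4.2, each of the $e_2$ edges is a diagonal of an empty 4-cycle. A 4-cycle has two diagonals, which gives the second assertion.

Summing Lemma 4.3 over all vertices gives the third. ∎

Since $e_0\ge\binom n2-3t(D)$, we have the following consequences.

**Corollary 4.4.** *For $n\ge 5$, every drawing $D$ of $K_n$ satisfies*
$$q(D)\ge \frac{n(n+1)}4-\frac32\,t(D).$$
*Moreover, all but at most $4q(D)$ of its edges have empty triangles on exactly one side.*

## 5 Drawings with few short empty cycles

Here we prove the upper bounds in Theorems 1.2 and 1.3. The count $n^2/8+O(n)$ for 4-cycles was first obtained in [4]. We give a construction in full because we also need to count triangles and to control one particular vertex.

We start from the twisted drawing $T_m$, $m\ge5$ (see [6, 7]). Place the vertices $1,\dots,m$ in order in the interior of an arc in the sphere, and cut the sphere along this arc. The result is a disc, which we regard as convex, with an upper and a lower copy of each vertex on its boundary. For $i<j$, draw $ij$ as the chord from the upper copy of $i$ to the lower copy of $j$. We assume general position throughout.

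The following properties hold.

**(T1)** The rotation at $j$ is $(1,2,\dots,j-1,m,m-1,\dots,j+1)$. For $i<j<k<l$, the only crossing among these four vertices is that of $il$ with $jk$.

**(T2)** For $i<j<k$, the triangle $ijk$ crosses the cutting arc only at $j$. It therefore separates the remaining vertices smaller than $j$ from those larger than $j$. The empty triangles are thus the $2m-4$ triangles with $j=2$ or $j=m-1$.

**(T3)** For $i<j<k<l$, the only plane 4-cycle on these vertices is $(i,j,l,k,i)$. The edge $jk$ divides the side containing the crossing into the side of $ijk$ not containing $l$ and the side of $jkl$ not containing $i$. By (T2), the side containing the crossing is empty only if $(i,j,k,l)=(1,2,m-1,m)$. The other side, which we call $Q$, is empty only if $k=j+1$.

Fix a vertex $u$ with $3\le u\le m-2$. At each vertex $j$, choose an angle $\omega_j$ between two consecutive edges:

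- for $2\le j\le u$, the angle between the edges to $j-1$ and $m$;
- for $u<j\le m-1$, the angle between the edges to $j+1$ and $1$;
- for $j\in\{1,m\}$, any angle.

**Lemma 5.1.** *Let $Q$ be as in (T3), with $k=j+1$. If $j<u$, then the corner of $Q$ at $j$ contains $\omega_j$. If $j\ge u$, then the corner of $Q$ at $k$ contains $\omega_k$.*

**Proof.** At each of $j$ and $k$, the corner of $Q$ is the angle between the edges to $i$ and $l$ that does not contain the edge $jk$. By (T1), the corner at $j$ contains the angle between the edges to $j-1$ and $m$. Likewise, the corner at $k$ contains the angle between the edges to $k+1$ and $1$. ∎

We now replace vertices by pairs of *twins*. For $n=2m$ we double every vertex, and for $n=2m-1$ we double every vertex except $u$.

Thicken each vertex of $T_m$ to a small rectangle and each edge to a narrow corridor. Do this so that all the corridors at $j$ meet the top side of its rectangle, while the other three sides lie in $\omega_j$.

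Put the two twins of a doubled vertex on a horizontal line inside its rectangle, and join them by a segment. Each other edge runs straight from a twin to the mouth of the appropriate corridor, and then along that corridor. In each mouth, the edges from the left twin are placed to the left of those from the right twin.

A corridor between two doubled vertices carries four edges. Let the twins at its ends be $x,y$ and $x',y'$, with $x$ and $x'$ on the same side of the corridor. Order the edges as $xx',xy',yx',yy'$ at one end and as $xx',yx',xy',yy'$ at the other. The only crossing among them is then that of $xy'$ with $yx'$. A corridor at an undoubled vertex carries two edges, which do not cross.

Edges in crossing corridors cross once. Edges in different corridors at a common vertex can cross only in its rectangle, and do so at most once. This happens precisely when the edge from the left twin goes to the corridor further to the right. Hence the result $D_n$ is a good drawing of $K_n$.

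Each vertex of $D_n$ *lies over* the vertex of $T_m$ that it replaces. A plane cycle of $D_n$ that follows a cycle of $T_m$ separates the other rectangles in the same way as that cycle does. Thus, if a side of the former is empty, then so is the corresponding side of the latter.

**Lemma 5.2.** *Every empty 4-cycle of $D_n$ is of one of the following kinds:*

1. *its vertices lie over $1,2,m-1,m$;*
2. *it contains exactly one pair of twins and lies over an empty triangle of $T_m$; or*
3. *it consists of two pairs of twins.*

*In each case, the cycle is determined by its vertex set.*

**Proof.** Any four vertices of $D_n$ induce a crossing. It comes from $T_m$ if they include no pair of twins, from a rectangle if they include one pair, and from a corridor if they include two pairs. Only the 4-cycle that omits the two crossing edges can be plane. This proves the last sentence.

Let $C$ be an empty 4-cycle with no pair of twins. It follows a plane cycle of $T_m$, and its empty side corresponds to an empty side of that cycle. By (T3), either $C$ is of the first kind, or this side is a disc $Q$ with $k=j+1$.

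In the second case, Lemma 5.1 gives a doubled vertex $h\in\{j,k\}$ such that the corner of $Q$ at $h$ contains $\omega_h$. In the rectangle of $h$, the cycle $C$ consists of two segments from one twin to the top side. These segments do not separate the other twin from the bottom of the rectangle. The other twin is therefore in the side of $C$ corresponding to $Q$, a contradiction.

Finally, suppose $C$ has exactly one pair of twins. The edge joining them is uncrossed, so it belongs to $C$. Hence $C$ follows a triangle of $T_m$, and that triangle is empty. ∎

**Proof of the upper bounds in Theorems 1.2 and 1.3.** By Lemma 5.2 and (T2),
$$q(D_n)\le 16+12(2m-4)+\binom m2=\frac{n^2}8+O(n).$$
An empty triangle of $D_n$ either contains a pair of twins or lies over an empty triangle of $T_m$. Thus
$$t(D_n)\le m(n-2)+8(2m-4)=\frac{n^2}2+O(n).$$
This completes the proof of Theorem 1.2.

Now let $n=2m-1$, so that $u$ is not doubled. By (T2), the only empty triangles of $T_m$ containing $u$ are $\{1,2,u\}$ and $\{u,m-1,m\}$.

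An empty 4-cycle through $u$ must be of the second kind in Lemma 5.2. There are two choices for the triangle, two for the pair of twins, and two for the remaining vertex, so $q(u)\le 8$.

An empty triangle through $u$ either contains one of the $m-1$ pairs of twins, or is one of the eight triangles lying over $\{1,2,u\}$ or $\{u,m-1,m\}$. Hence $t(u)\le (n-1)/2+8$. ∎
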